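\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\veps}{\varepsilon}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\stwomat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
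\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Kl}{Kl}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title[Generating weights for congruence representations]
{Generating weights for congruence representations and for arbitrary finite quadratic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generating weights for an irreducible congruence representation of the metaplectic group, of dimension $d$, follow a trapezoidal law. The error in the multiplicities is $O(d^{1/2+\veps})$, with an optimal exponent, except in the four weights that are affected by forms of weight one, where it is $O(d^{6/7+\veps})$. We deduce that the same law holds for the Weil representations of arbitrary finite quadratic modules as the level grows, and we list all limiting distributions that occur as the order grows. We also compute the generating weights exactly for every cyclic quadratic module of even order.
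\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to determine how generating weights are distributed for all irreducible congruence representations of $\Mp_2(\ZZ)$, and for the Weil representations of all finite quadratic modules. We treat one irreducible representation at a time. The terms of the Riemann--Roch formula are then controlled by centralizers in $\SL_2(\ZZ/N\ZZ)$, and the critical weights by counting automorphic representations.

The generating weights for $\rho$ are the weights of a free basis of the module of $\rho$-valued modular forms over $\CC[E_4,E_6]$. We write $m_k(\rho)$ for the multiplicity of the weight $k$. General formulas for $m_k(\rho)$, which involve dimensions in low weight, were given by Bantay \cite{Ban} and Candelori--Franc \cite{CF}. Candelori, Franc and Kopp \cite{CFK} evaluated the multiplicities for the Weil representation of $(\ZZ/2p^r\ZZ,\,x^2/4p^r)$, where $p\geq5$ is prime. They found a limiting distribution as $p^r$ grows, asked for a conceptual explanation of it, and identified weight one as the obstacle to treating all Weil representations. For an arbitrary quadratic module of level $N$, Bruinier, Ehlen and Freitag \cite[\S4]{BEF} estimated the Riemann--Roch terms on the even part of the Weil representation, with relative error $N^{-1/2+\veps}$. Their estimate does not bound the spaces of weight at most one. Weinstein \cite{Wei} counted forms with a prescribed inertial type in weights at least two. Recently Li, Wang and Zhang \cite{LWZ} computed generating weights for some families of levels $2$, $3$ and $5$.

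Our results are expressed through the trapezoid
\[
\Lambda(k):=\tfrac1{12}\max\bigl(0,\ \min(k-1,\ 4,\ 11-k)\bigr).
\]
Let $\rho$ be an irreducible congruence representation of dimension $d$, and let $k$ be a weight compatible with its central character. Theorem \ref{t:main} shows that
\[
m_k(\rho)=\Lambda(k)\,d+
\begin{cases}
O(d^{1/2+\veps}) & \text{if } k\notin\{1,5,7,11\},\\
O(d^{6/7+\veps}) & \text{if } k\in\{1,5,7,11\}.
\end{cases}
\]
The exponent $1/2$ is optimal, and the congruence hypothesis cannot be weakened to finiteness of the image. Proposition \ref{p:limit} explains where $\Lambda$ comes from: it is a second difference of the formal degree of the holomorphic discrete series.

The hardest step is weight one. Duke \cite{Duke} obtained the first power saving for the number of weight one newforms of prime level. Michel and Venkatesh \cite{MV} proved the bound $O(C^{6/7+\veps})$ for a fixed character and conductor $C$. This does not suffice here. A supercuspidal prime $p$ can contribute $p^2$ to the conductor and only $p-1$ to $d$, and the bound is then worse than trivial. Theorem \ref{t:exotic} replaces the conductor by the product of the ramified primes in the count of non-dihedral forms. Its proof applies the amplifier of \cite{Duke,MV} to vector-valued Poincar\'e series. Kloosterman sums attached to supercuspidal components are also studied, for $\mathrm{PGL}_2$, in \cite{HPY}, and related counts with prescribed inertia over finite fields appear in \cite{Alb}.

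In Theorem \ref{t:weil} we deduce that $m_k(\rho_D)/|D|$ tends to $\Lambda(k)/2$, with a power saving, as the level of the quadratic module $D$ grows. Here $2k\equiv\sig(D)\pmod 2$, and the signature may be odd or even. In the weights unaffected by weight one, this deduction is close to \cite{BEF}. Infinitely many other limits occur when $|D|$ grows and the level stays bounded, and Theorem \ref{t:alllimits} lists them all. Along the way, Proposition \ref{p:TrL} extends the class number formula of \cite[Theorem 4.5]{CFK} to every $D$, and Corollary \ref{c:cyclic} uses Skoruppa's work to extend the table of \cite{CFK} to all cyclic modules of even order.

In the weights $1,5,7,11$ we obtain the exponent $1/2$ for all but $O(N^\veps)$ of the irreducible representations of level $N$, but we do not obtain it for all of them. Proposition \ref{p:sharp} shows that doing so is equivalent to an open bound for the number of non-dihedral forms of weight one.

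\emph{Notation and terminology}: We write $e(x):=e^{2\pi ix}$, and $\{x\}\in[0,1)$ is the fractional part of $x$. The number of primes dividing $n$ is $\nu(n)$, and their product is $\rad(n)$. The number $\veps>0$ is arbitrarily small and may change from line to line. Implied constants depend at most on $\veps$. We often use that $C^{\nu(n)}\ll n^\veps$ for any such constant $C$. Representations of $\Mp_2(\ZZ)$ are finite-dimensional and unitary.

\section{Vector-valued modular forms for unitary representations}

The group $\Mp_2(\ZZ)$ consists of the pairs $(\gamma,\phi)$ with $\gamma=\stwomat abcd\in\SL_2(\ZZ)$ and $\phi$ a holomorphic square root of $c\tau+d$ on the upper half-plane $\frakh$. Put
\[
T:=\left(\stwomat1101,1\right),\qquad S:=\left(\stwomat0{-1}10,\sqrt\tau\right),\qquad R:=ST,\qquad Z:=S^2.
\]
Let $\rho$ be a representation on $V$, and let $k\in\frac12\ZZ$. The space $M_k(\rho)$ consists of the holomorphic maps $F\colon\frakh\to V$ that are bounded at $i\infty$ and satisfy $F(\gamma\tau)=\phi(\tau)^{2k}\rho(\gamma,\phi)F(\tau)$. The subspace of cusp forms is $S_k(\rho)$. We let $L$ be the operator with spectrum in $[0,1)$ such that $\rho(T)=e^{2\pi iL}$. The letter $\eta$ denotes both the Dedekind eta function and the character by which it transforms.

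A form of weight $k$ takes values in the subrepresentation $\rho_k$ on which $Z$ acts by $i^{-2k}$. This depends only on $k$ modulo $2$. Let $d_k$ be its dimension, and let $L_k$ be the restriction of $L$ to it. We use the following standard facts; see \cite[\S\S2--3]{CFK} and \cite{CF,Sk2}. The module $\bigoplus_kM_k(\rho)$ is free of rank $\dim\rho$ over $\CC[E_4,E_6]$, and its generating weights sum to $12\Tr(L)$. One has $S_0(\rho)=0$, and $M_k(\rho)=0$ for $k<0$. Finally, $\chi_k:=\dim M_k(\rho)-\dim S_{2-k}(\rho^*)$ is given by
\begin{equation}\label{e:RR}
\begin{split}
\chi_k=\frac{(k-1)d_k}{12}&+\Bigl(\frac{d_k}2-\Tr(L_k)\Bigr)+\frac14e\Bigl(\frac k4\Bigr)\Tr\rho_k(S)\\
&+\frac{2}{3\sqrt3}\Re\Bigl[e\Bigl(\frac{2k+1}{12}\Bigr)\Tr\rho_k(R)\Bigr].
\end{split}
\end{equation}
We measure the secondary terms by
\[
\beta(\rho):=\left|\tfrac12\dim\rho-\Tr(L)\right|+|\Tr\rho(S)|+|\Tr\rho(R)|.
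\]
For integral weights, the table in the next lemma is a form of those in \cite{Ban,CF}.

\begin{lem}\label{l:table}
Let $\kappa\in\{0,\frac12,1,\frac32\}$. The generating weights in $\kappa+2\ZZ$ and their multiplicities are those of Table \ref{tab}. If $\rho=\rho_\kappa$ and $k\in\kappa+2\ZZ$, then
\[
m_k(\rho)=\Lambda(k)\dim\rho+O\bigl(\beta(\rho)+c(\rho)\bigr),
\]
where $c(\rho)=\dim M_\kappa(\rho)$ for $\kappa\le1$ and $c(\rho)=\dim S_{1/2}(\rho^*)$ for $\kappa=\frac32$. The term $c(\rho)$ is needed only when $k-\kappa\in\{0,4,6,10\}$.
\end{lem}

\begin{table}[h]
\begin{tabular}{r|l}
Weight $k$ & Multiplicity $m_k$\\ \hline
$\kappa$ & $\dim M_\kappa(\rho)$\\
$\kappa+2$ & $\chi_{\kappa+2}$\\
$\kappa+4$ & $\chi_{\kappa+4}-m_\kappa$\\
$\kappa+6$ & $\chi_{\kappa+6}-\chi_{\kappa+2}-m_\kappa$\\
$\kappa+8$ & $-\chi_{\kappa-2}$\\
$\kappa+10$ & $m_\kappa-\chi_\kappa=\dim S_{2-\kappa}(\rho^*)$
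\end{tabular}
\vspace{8pt}
\caption{Multiplicities for a unitary representation.}
\label{tab}
\end{table}

\begin{proof}
Put $h_k=\dim M_k(\rho)$. Freeness gives $m_k=h_k-h_{k-4}-h_{k-6}+h_{k-10}$. On $\kappa+2\ZZ$ we have $h_k=0$ for $k<\kappa$ and $h_k=\chi_k$ for $k>\kappa$. Moreover $\chi_k-\chi_{k-4}-\chi_{k-6}+\chi_{k-10}=0$, because $\chi_k$ is the sum of a linear function and of functions of periods $4$ and $6$. This gives the table. Inserting \eqref{e:RR} gives the estimate.
\end{proof}

The main term has a simple meaning. For $k>1$, the number $f(k):=\max(k-1,0)/12$ is the formal degree of the discrete series of weight $k$ multiplied by the covolume of the modular group. For $k\le 1$ there is no such discrete series. One has
\[
\Lambda(k)=f(k)-f(k-4)-f(k-6)+f(k-10).
\]
So $\Lambda$ should appear whenever $\rho$ approaches the regular representation. We confirm this by the method of DeGeorge and Wallach \cite{DW}. Here and below, the Petersson product in weight one is $\langle F,G\rangle=\int(F,G)\,dx\,dy/y$, where $\tau=x+iy$.

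\begin{prop}\label{p:limit}
Let $\rho$ run through a sequence of representations with $\rho=\rho_\kappa$. Suppose that $\Tr\rho(g)=o(\dim\rho)$ for each $g\notin\langle Z\rangle$. Then $m_k(\rho)/\dim\rho\to\Lambda(k)$ for all $k\in\kappa+2\ZZ$.
\end{prop}

\begin{proof}
By Weyl's criterion the eigenvalues of $L$ equidistribute in $[0,1)$, so $\beta(\rho)=o(\dim\rho)$. The hypothesis on traces is preserved by duals and by twists by $\eta$. Multiplication by $\eta$ or $\eta^2$ carries weights $\frac12$ and $0$ into weight one. By Lemma \ref{l:table}, it is therefore enough to prove $\dim M_1(\rho)=o(\dim\rho)$ when $\kappa=1$.

Fix $0<\delta<1$ and $r>0$. Let $U\subseteq M_1(\rho)$ consist of the forms with no Fourier term $e(\alpha\tau)$ with $\alpha<\delta$. Its codimension is at most $(\delta+o(1))\dim\rho$. By Parseval's identity in the region $y\geq1$, some compact part $\mathcal C$ of the standard fundamental domain, depending only on $\delta$, carries at least half of $\langle F,F\rangle$ for every $F\in U$.

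For $w\in\mathcal C$, let $\phi_w$ be the function $(\tau-\bar w)^{-1}$, cut off to the hyperbolic disc of radius $r$ about $w$ and scaled to have norm one. For holomorphic $g$, the mean value property gives
\[
\Bigl|\int_\frakh g\,\overline{\phi_w}\,\frac{dx\,dy}{y}\Bigr|^2=c_r\,\Im(w)\,|g(w)|^2,
\qquad c_r=2\pi\int_0^r\frac{\sinh t}{\cosh^2(t/2)}\,dt.
\]
Let $v$ run over an orthonormal basis of $V$, and let $P_v$ be the Poincar\'e series of $\phi_wv$ over $\PSL_2(\ZZ)$. If $F$ runs over an orthonormal basis of $U$, then Bessel's inequality and unfolding give
\[
c_r\sum_F\Im(w)\|F(w)\|^2\le\sum_v\langle P_v,P_v\rangle\le\sum_{\substack{\gamma\in\PSL_2(\ZZ)\\ \operatorname{dist}(w,\gamma w)\le2r}}|\Tr\rho(\gamma)|.
\]
Only finitely many $\gamma$ occur as $w$ varies in $\mathcal C$, so the right side is $(1+o(1))\dim\rho$ uniformly. Integration over $\mathcal C$ yields $\limsup\dim M_1(\rho)/\dim\rho\le\delta+2\pi/(3c_r)$. Now let $\delta\to0$ and $r\to\infty$, so that $c_r\to\infty$.
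\end{proof}

\begin{rmk}
Irreducibility and finiteness of the image do not force this limit. The commutator subgroup of $\PSL_2(\ZZ)$ is free on two generators whose commutator is $T^6$, and the quotient by it is cyclic of order $6$, generated by $T$. For an odd prime $p$, this subgroup has the Heisenberg group of order $p^3$ as a characteristic quotient. The latter has a unique irreducible representation in which $T^6$ acts by $e(1/p)$, and its dimension is $p$. By uniqueness it extends to $\PSL_2(\ZZ)$, in six ways. In the sum of the six extensions, $L$ has the eigenvalues $\frac1{6p}+\frac j6$, $0\le j\le5$, with equal multiplicities. Hence one extension has mean generating weight $12\Tr(L)/p\le5+2/p$. The mean of $\Lambda$ on the even integers is $6$.
\end{rmk}

\section{Finite quadratic modules and congruence representations}

Let $(D,q)$ be a finite abelian group with a nondegenerate quadratic form $q\colon D\to\QQ/\ZZ$, and let $b$ be the associated bilinear form. Its \emph{level} $N$ is the least positive integer with $Nq=0$. Put $G(a):=\sum_{x\in D}e(aq(x))$, so that $G(1)=\sqrt{|D|}\,e(\sig(D)/8)$. Following \cite{CFK}, the Weil representation $\rho_D$ on $\CC[D]$ is given by
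\[
\rho_D(T)\delta_x=e(-q(x))\delta_x,\qquad \rho_D(S)\delta_x=\frac{G(1)}{|D|}\sum_{y\in D}e(b(x,y))\delta_y.
\]
Thus $\rho_D(Z)\delta_x=i^{\sig(D)}\delta_{-x}$, and only weights with $2k\equiv\sig(D)\pmod2$ occur. For such $k$, write $i^{2k+\sig(D)}=\pm1$, and let $D[a]$ denote the $a$-torsion of $D$. Projecting onto the even or odd functions gives, for $\rho=\rho_D$,
\begin{equation}\label{e:traces}
\begin{aligned}
2d_k&=|D|\pm|D[2]|, & 2\Tr\rho_k(S)&=\frac{G(1)}{|D|}\bigl(G(2)\pm G(-2)\bigr),\\
2\Tr(L_k)&=\Tr(L)\pm\sum_{x\in D[2]}\{-q(x)\}, & 2\Tr\rho_k(R)&=\frac{G(1)}{|D|}\bigl(G(1)\pm G(-3)\bigr).
\end{aligned}
\end{equation}

Let $\SL_2(\ZZ)$, and hence $\Mp_2(\ZZ)$, act on $D^2$ through the inverse transpose. The following argument goes back to Howe \cite{Howe}.

\begin{lem}\label{l:howe}
For $g\in\Mp_2(\ZZ)$, the number $|\Tr\rho_D(g)|^2$ is either zero or the number of fixed points of $g$ on $D^2$. Consequently, the square of the multiplicity of any irreducible representation in $\rho_D$ is at most the number of orbits of $\SL_2(\ZZ)$ on $D^2$.
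\end{lem}

\begin{proof}
The operators $\delta_z\mapsto e(b(y,z))\delta_{z+x}$, for $(x,y)\in D^2$, form a basis of $\End(\CC[D])$. One checks on $S$ and $T$ that conjugation by $\rho_D(g)$ permutes them up to scalars, according to the action on $D^2$. On the subgroup fixed by $g$ the scalars form a character. The sum of this character is the trace of the conjugation, namely $|\Tr\rho_D(g)|^2$. The second assertion follows by averaging over a finite quotient of $\Mp_2(\ZZ)$ through which both actions factor.
\end{proof}

\subsection{Computation of $\Tr(L)$}

If $G(a)\neq0$, then $aq$ induces a nondegenerate form on $D/D[a]$, so $G(a)$ is $\sqrt{|D|\,|D[a]|}$ times an eighth root of unity. We may therefore write
\[
\Im G(a)=c_a\sqrt{|\Delta_a|},
\]
with $c_a\in\QQ$ and $\Delta_a$ a negative fundamental discriminant. Let $h(\Delta)$ be the class number of $\QQ(\sqrt\Delta)$ and $w(\Delta)$ its number of roots of unity. Formulas of the following kind are known for cyclic modules \cite{EZ,CFK} and for anisotropic ones \cite{BEF}.

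\begin{prop}\label{p:TrL}
Let $D$ have level $N$, and let $I=\frac1N\sum_{a=1}^NG(a)$ be its number of isotropic elements. Then, for $\rho_D$,
\[
\Tr(L)=\frac{|D|-I}{2}+\sum_{a\mid N}\frac{c_a}{a}\,\frac{2h(\Delta_a)}{w(\Delta_a)}\prod_{p\mid N/a}\left(1-\frac1p\left(\frac{\Delta_a}{p}\right)\right).
\]
\end{prop}

\begin{proof}
The Fourier series of the fractional part gives
\[
\Tr(L)=\sum_{x\in D}\{-q(x)\}=\frac{|D|-I}2+\sum_{n\ge1}\frac{\Im G(n)}{\pi n}.
\]
Write $n=au$ with $a=(n,N)$, so that $u$ runs over the positive integers prime to $N/a$. The automorphism $e(a/N)\mapsto e(au/N)$ of $\QQ(e(a/N))$ sends $G(\pm a)$ to $G(\pm au)$. Hence $\Im G(au)=\left(\frac{\Delta_a}{u}\right)\Im G(a)$. Dirichlet's class number formula evaluates the sum over $u$.
\end{proof}

Together with \eqref{e:RR} and \eqref{e:traces}, this expresses every $\chi_k$ in Table \ref{tab} through Gauss sums and class numbers.

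\subsection{Estimates for $\Tr\rho(S)$, $\Tr\rho(R)$ and $\Tr(L)$}

\begin{dfn}
An irreducible representation $\rho$ is a \emph{congruence representation} if $\rho$ or $\rho\otimes\eta$ factors through some $\SL_2(\ZZ/n\ZZ)$. Direct sums of these are also called congruence representations. The \emph{level} is the order of $\rho(T)$.
\end{dfn}

This is the usual notion. It is preserved by duals, and $\rho_D$ is a congruence representation whose level is that of $D$. By the theorem of Fricke and Wohlfahrt \cite{Woh}, a congruence representation of $\SL_2(\ZZ)$ of level $n$ factors through $\SL_2(\ZZ/n\ZZ)$.

\begin{lem}\label{l:char}
Let $\rho$ be an irreducible congruence representation of level $N$ on $V$. Then
\[
\dim\rho\gg N^{1-\veps},\qquad \beta(\rho)\ll N^{1/2+\veps},\qquad \dim V^{T}\ll N^{1/2+\veps}.
\]
\end{lem}

\begin{proof}
Let $\rho'$ be whichever of $\rho$ and $\rho\otimes\eta$ factors through $\SL_2(\ZZ)$, and let $N'$ be its level. Then $N'\mid24N$ and $N\mid24N'$. The representation $\rho'$ is a tensor product of irreducible representations of level $p^r$, one for each $p^r\parallel N'$. Hence $\rho'(T)$ has an eigenvalue of order $N'$. In $\SL_2(\ZZ/N'\ZZ)$, the element $T$ is conjugate to $T^{u^2}$ for each unit $u$. So $\dim\rho$ is at least the number of squares of units modulo $N'$, which is $\gg N^{1-\veps}$.

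By orthogonality of characters, $|\Tr\rho(g)|^2$ is at most the order of the centralizer of $g$ in $\SL_2(\ZZ/N'\ZZ)$. For $g=S$ or $R$ the matrix $g$ has a cyclic vector. Its centralizer therefore consists of the matrices $x+yg$ with $x^2+y^2=1$ or $x^2+xy+y^2=1$, respectively. By Hensel's lemma there are $O(p^r)$ solutions modulo $p^r$. So both traces are $\ll N^{1/2+\veps}$.

If $t=(n,N')$, the centralizer of $T^n$ is the preimage of the centralizer of $T$ modulo $N'/t$. Its order is $\ll t^3(N'/t)^{1+\veps}$. Thus
\[
|\Tr\rho(T^n)|\ll(n,N)\,N^{1/2+\veps}.
\]
Averaging over $1\le n\le N$ bounds $\dim V^T$. Finally, for $x\in\frac1N\ZZ$ we have
\[
\{x\}=\frac{N-1}{2N}+\frac1N\sum_{n=1}^{N-1}\frac{e(nx)}{e(-n/N)-1}.
\]
Therefore $|\Tr(L)-\frac12\dim\rho|\ll\sum_{n=1}^{N}|\Tr\rho(T^n)|/n\ll N^{1/2+\veps}$.
\end{proof}

\section{Critical weights}

It remains to study the term $c(\rho)$ of Lemma \ref{l:table}. The space $M_0(\rho)$ is the space of invariants, so it has dimension at most one if $\rho$ is irreducible. For $\rho_D$ it is described in \cite{MS}.

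\subsection{Weights $1/2$ and $3/2$}

Every cyclic quadratic module of even order has the form
\[
A^t_{2m}:=\left(\ZZ/2m\ZZ,\ tx^2/4m\right),\qquad (t,2m)=1,
\]
and we omit $t$ when $t=1$. Call a vector of $\CC[A_{2l}]$ \emph{primitive} if it is orthogonal to all functions lifted from $H^\perp/H$, for all nonzero isotropic subgroups $H$. Each prime $p\mid l$ gives an involution of $A_{2l}$, which negates the $p$-part. For a squarefree divisor $f$ of $l$, let $\vartheta_{l,f}\subseteq\rho^*_{A_{2l}}$ consist of the primitive vectors that are odd under the involutions with $p\mid f$ and even under the others. Skoruppa \cite{Sk1} proved that the $\vartheta_{l,f}$ are irreducible and pairwise non-isomorphic, and that lifting gives
\begin{equation}\label{e:theta}
\rho^*_{A_{2m}}\cong\bigoplus_{\substack{l\mid m\\ m/l\text{ a square}}}\ \bigoplus_{f}\vartheta_{l,f}.
\end{equation}
The next result is also his, and we recall its derivation.

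\begin{prop}\label{p:half}
Let $\rho$ be an irreducible congruence representation. Then $M_{1/2}(\rho)=0$ unless $\rho\cong\vartheta_{l,f}$ with $\nu(f)$ even. In that case $M_{1/2}(\rho)$ is spanned by a single nonzero form, which is cuspidal exactly when $f>1$.
\end{prop}

\begin{proof}
By Serre--Stark \cite{SS}, the scalar forms of weight $\frac12$ on congruence subgroups are spanned by the components of the forms $\Theta_l=\sum_{j\in\ZZ}e(j^2\tau/4l)\delta_j\in M_{1/2}(\rho^*_{A_{2l}})$. By \eqref{e:theta}, they are spanned by the components of the projections $\Theta_{l,f}$ of $\Theta_l$ to $\vartheta_{l,f}$. This projection vanishes when $\nu(f)$ is odd, since $\Theta_l$ is even. When $\nu(f)$ is even, its coefficient at $e(\tau/4l)$ is nonzero. So the space of scalar forms is a multiplicity-free representation, and Schur's lemma gives the first claims. The constant term of $\Theta_{l,f}$ is the projection of $\delta_0$. It vanishes for $f>1$, and for $f=1$ its value at $0$ is $\prod_{p^2\mid l}(1-1/p)$.
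\end{proof}

\begin{cor}\label{c:cyclic}
Let $D=A^t_{2m}$. Let $\mathcal D_\pm$ be the set of $l\mid m$ such that $m/l$ is a square and $\pm t$ is a square modulo $4l$. Then
\[
m_{1/2}(\rho_D)=\sum_{l\in\mathcal D_-}\bigl\lceil2^{\nu(l)-1}\bigr\rceil,\qquad
m_{23/2}(\rho_D)=\sum_{l\in\mathcal D_+}\left(\bigl\lceil2^{\nu(l)-1}\bigr\rceil-1\right).
\]
All other multiplicities follow from these by Table \ref{tab}, with $\chi_k$ given by \eqref{e:RR}, \eqref{e:traces} and Proposition \ref{p:TrL}.
\end{cor}

\begin{proof}
The automorphism $e(1/4m)\mapsto e(-t/4m)$ carries $\rho^*_{A_{2m}}$ to $\rho_D$. So $\rho_D$ is the sum of the conjugates $\vartheta'_{l,f}\subseteq\rho_{A^t_{2l}}$ of the summands in \eqref{e:theta}. The level of $\vartheta_{l,f}$ is $4l$, and the eigenvalues of $T$ of order $4l$ on it are the $e(u^2/4l)$ with $(u,2l)=1$. Thus $\vartheta'_{l,f}$ can be isomorphic to some $\vartheta_{l',f'}$ only if $l'=l$ and $-t\equiv u^2\pmod{4l}$ for some $u$. In that case multiplication by $u$ is an isometry $A_{2l}^t\to A_{2l}^{-1}$, and it carries $\vartheta'_{l,f}$ to $\vartheta_{l,f}$. There are $\lceil2^{\nu(l)-1}\rceil$ choices of $f$ with $\nu(f)$ even, which proves the first formula. For the second, use $m_{23/2}=\dim S_{1/2}(\rho_D^*)$, replace $t$ by $-t$, and discard $f=1$.
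\end{proof}

In particular, $23/2$ is a generating weight for $A_{2m}$ exactly when $\nu(m)\geq2$. Its absence in \cite[Corollary 4.8]{CFK} is special to prime powers.

\subsection{Weight one}

Let $\Pi$ be the set of unitary cuspidal automorphic representations of $\GL_2$ over $\QQ$ that are generated by newforms of weight one. By Deligne--Serre \cite{DS}, each $\pi\in\Pi$ has an associated irreducible two-dimensional Artin representation. Its restriction at each prime $p$ corresponds to $\pi_p$ under the local Langlands correspondence. The projective image is dihedral, or else it is $A_4$, $S_4$ or $A_5$, in which case $\pi$ is called \emph{exotic}. We write $\lambda_\pi(n)$ for the coefficients of the $L$-function.

The next lemma is well known (see \cite{Cas2}), and we include a short proof.

\begin{lem}\label{l:mult}
An irreducible admissible representation $\pi_p$ of $\GL_2(\QQ_p)$ is multiplicity-free on $K_p=\GL_2(\ZZ_p)$.
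\end{lem}

\begin{proof}
A nonscalar matrix can be written as $a+p^jX$, with $X$ integral and nonscalar modulo $p$. Both $X$ and its transpose are $K_p$-conjugate to the companion matrix of $X$. Hence transposition fixes every function that is invariant under $K_p$-conjugation. Since transposition reverses convolution, such functions form a commutative subalgebra of the Hecke algebra. This subalgebra surjects onto $\End_{K_p}(\pi_p^{K'})$ for each open normal subgroup $K'\subseteq K_p$.
\end{proof}

Let $\sigma$ be an irreducible representation of $\GL_2(\ZZ/N\ZZ)$. We view it as a representation of $K=\GL_2(\widehat\ZZ)$, and by restriction as one of $\SL_2(\ZZ)$. Strong approximation identifies $S_1(\sigma)$ with $\bigoplus_{\pi\in\Pi}\Hom_K(\sigma^*,\pi_{\mathrm{fin}})$. By Lemma \ref{l:mult},
\begin{equation}\label{e:count}
\dim S_1(\sigma)=|\Pi(\sigma)|,\qquad \Pi(\sigma):=\{\pi\in\Pi:\ \sigma^*\subseteq\pi_{\mathrm{fin}}\}.
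\end{equation}
The members of $\Pi(\sigma)$ are unramified outside $N$. They share one central character, since a Hecke character of $\QQ$ of finite order is determined by its values on $\widehat\ZZ^\times$. Note also that $\ZZ_p^\times\SL_2(\ZZ_p)$ has index at most $4$ in $K_p$. So each local factor $\sigma_p$ has at most four irreducible constituents on $\SL_2(\ZZ_p)$.

\begin{prop}\label{p:dihedral}
The set $\Pi(\sigma)$ has $O(N^{1/2+\veps})$ dihedral members.
\end{prop}

\begin{proof}
A dihedral $\pi\in\Pi(\sigma)$ is induced from a finite order Hecke character $\psi$ of a quadratic field $E$, and both are unramified outside $N$. There are $O(N^\veps)$ such fields, and we fix one. The number of $\psi$ with given restrictions to all local unit groups is at most the narrow class number, which is $\ll|\Delta_E|^{1/2+\veps}$. Let $p^r\parallel N$ with $r\geq1$. Put $\delta=1$ if $p$ ramifies in $E$, and $\delta=0$ otherwise. It suffices to show that the restriction of $\psi_p$ to the units of $E_p=E\otimes\QQ_p$ can be chosen in $O(p^{(r-\delta)/2+r\veps})$ ways.

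Suppose that $p$ splits. Then $\pi_p$ is the principal series induced from $\psi_p$. By the Iwasawa decomposition and Frobenius reciprocity, the restriction of $\psi_p$ to the diagonal units occurs in the $T$-coinvariants of $\sigma_p^*$. These have dimension $O(p^{r/2+r\veps})$ by Lemma \ref{l:char}.

Suppose that $E_p$ is a field, and let $E_p^1$ be its group of elements of norm one. The central character determines $\psi_p$ on $\ZZ_p^\times$, and $\ZZ_p^\times E_p^1$ has index at most $4$ in the units. So we need only count restrictions to $E_p^1$. Consider the Weil representations of $\SL_2(\QQ_p)$ on the Schwartz space of $E_p$ attached to the two forms $q=a\Nm$, with $a\in\QQ_p^\times/\Nm E_p^\times$. By \cite[\S1 and Theorem 4.6]{JL}, the restriction of $\pi_p$ to $\SL_2(\QQ_p)$ is the sum of the two eigenspaces of $E_p^1$ that correspond to $\psi_p$. Fix an irreducible constituent of $\sigma_p^*$ on $\SL_2(\ZZ_p)$. The number of possible restrictions is then at most the sum of its multiplicities in the two Weil representations.

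A function in such a constituent is fixed by $T^{p^r}$ and its conjugates. Hence it and its Fourier transform are supported on the fractional ideal $\fa=\{x:p^rq(x)\in\ZZ_p\}$. So the function is invariant under translation by the dual lattice $\fa^\vee$, and if it is nonzero then $\fa^\vee\subseteq\fa$. In that case $2\fa^\vee$ is an even lattice. All these functions therefore lie in $\CC[D]$ for $D=\frac12\fa/2\fa^\vee$, on which $\SL_2(\ZZ)$ acts by $\rho_D$ or its dual. If $\alpha$ generates $\fa$, then
\[
[\fa:\fa^\vee]=|q(\alpha)^2\Delta_E|_p\le p^{2r-\delta}.
\]
As a group, then, $D\cong\ZZ/p^i\ZZ\times\ZZ/p^j\ZZ$ with $i\le j\ll r$ and $p^i\ll p^{r-\delta}$. For odd $p$, the last bound holds because $i$ is an integer with $2i\le2r-\delta$.

We count the orbits on $D^2$. The component in $(\ZZ/p^j\ZZ)^2$ can be moved to one of the $j+1$ vectors $(p^n,0)$. The stabilizer contains the maps $(u,v)\mapsto(u+tv,v)$, and these have $\sum_{v\bmod p^i}\gcd(v,p^i)\le(i+1)p^i$ orbits on $(\ZZ/p^i\ZZ)^2$. So there are $O(r^2p^{r-\delta})$ orbits. By Lemma \ref{l:howe} the multiplicity is $O(rp^{(r-\delta)/2})$.
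\end{proof}

\subsection{Exotic forms}

\begin{dfn}
Let $\cE(N)$ be the number of exotic $\pi\in\Pi$, up to twists by Dirichlet characters, whose projective Galois representation is unramified at all primes not dividing $N$.
\end{dfn}

We first reduce to a family with fixed local components.

\begin{lem}\label{l:list}
For each prime $p$ there is a set $\cL_p$ of $O(1)$ representations of $\GL_2(\QQ_p)$ with the following properties.
\begin{itemize}
\item[(i)] If $\pi$ is exotic, then $\pi_p\cong\pi_p^\circ\otimes\xi_p$ for some $\pi_p^\circ\in\cL_p$ and some character $\xi_p$. If the projective representation is unramified at $p$, then $\pi_p^\circ$ can be taken unramified.
\item[(ii)] If $p\geq7$, each member of $\cL_p$ has conductor at most $p$ or is supercuspidal of depth zero.
\end{itemize}
\end{lem}

\begin{proof}
There are $O(1)$ continuous homomorphisms from the absolute Galois group of $\QQ_p$ to $A_4$, $S_4$ or $A_5$. Indeed, the number is finite for each $p$, and for $p\geq7$ they factor through the tame quotient, which has two topological generators. Choose one lift with finite image of each local projective representation that occurs. Any other lift is a twist of it.

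A reducible lift can be chosen as $1\oplus\xi$ with $\xi$ of order at most $5$. This is unramified if the projective representation is, and it is tame if $p\geq7$. An irreducible lift can be twisted so that its determinant has $2$-power order. For $p\geq7$, wild inertia then acts by scalars whose order is a power both of $p$ and of $2$, so the lift is tame. Tame irreducible representations correspond to supercuspidals of depth zero.
\end{proof}

Let $Q$ be squarefree with $\cE(Q)>0$, and take one $\pi$ from each class counted by $\cE(Q)$. Choose $\pi_p^\circ$ unramified for $p\nmid Q$. After twisting $\pi$ by a Dirichlet character, we may assume that every $\xi_p$ is unramified. There are $O(Q^\veps)$ tuples $(\pi_p^\circ)_{p\mid Q}$. The tuple determines the central character of $\pi$, and hence each $\xi_p^2$. By the pigeonhole principle we obtain a set $\cF$ of exotic representations with
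\begin{equation}\label{e:family}
|\cF|\gg Q^{-\veps}\cE(Q),
\end{equation}
whose members are unramified outside $Q$, have the same central character, and have the same component at each $p\mid Q$. Let $s$ be the product of the primes $p\geq7$ at which this component is supercuspidal. The common conductor is $Ms^2$, where $(M,s)=1$. No prime $p\geq7$ divides $M$ twice, and the $\{2,3,5\}$-part of $M$ is bounded. In particular $Ms\ll Q$.

We now realize $\cF$ by vector-valued forms, so that $Ms$ takes the place of $Ms^2$. For $p\mid s$, the vectors of $\pi_p$ fixed by the principal congruence subgroup of level $p$ form an irreducible cuspidal representation of $\GL_2(\FF_p)$. Let $\sigma_p$ be its dual. Take the $K_p$-invariant vector in $\pi_p\otimes\sigma_p$ for $p\mid s$, and the new vector at all other primes. This gives a cusp form $F_\pi$ of weight one on $\Gamma_0(M)$ for the unitary representation
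\[
\varrho(\gamma)=\omega(d)\bigotimes_{p\mid s}\sigma_p(\gamma),\qquad\gamma=\stwomat abcd.
\]
Here $\omega$ is a character modulo $M$ that is independent of $\pi$. The forms $F_\pi$ are pairwise orthogonal.

\begin{lem}\label{l:expansion}
The forms $F_\pi$ can be scaled so that
\[
F_\pi(\tau)=\sum_{\substack{n\geq1\\(n,s)=1}}\lambda_\pi(n)\,v_n\,e(n\tau/s)\qquad\text{and}\qquad\langle F_\pi,F_\pi\rangle\ll Ms\,Q^\veps.
\]
Here $v_n$ is independent of $\pi$, and is a tensor product of unit eigenvectors of the $\sigma_p(T)$.
\end{lem}

\begin{proof}
The coefficient of $e(\alpha\tau)$ is a constant multiple of $\alpha^{1/2}\prod_pW_p(\diag(\alpha,1))$, where the $W_p$ are the local Whittaker functions. Let $j$ be the $p$-adic valuation of $\alpha$. For $p\nmid s$, the factor is $p^{-j/2}\lambda_\pi(p^j)$ if $j\geq0$, and zero otherwise. For $p\mid s$, it is a vector of $\sigma_p$ depending only on $\pi_p$ and $\alpha$. The unipotent group acts on this vector by a character of order $p^{\max(0,-j)}$. Since $\sigma_p$ is cuspidal, the vector vanishes unless $j=-1$. For $j=-1$ its length is constant, by equivariance under $\diag(\ZZ_p^\times,1)$. This proves the expansion.

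The Rankin--Selberg method gives
\[
\langle F_\pi,F_\pi\rangle=\operatorname{vol}(\Gamma_0(M)\backslash\frakh)\,\frac{s}{4\pi}\operatorname*{Res}_{z=1}\sum_{(n,s)=1}\frac{|\lambda_\pi(n)|^2}{n^z}.
\]
The series is $\zeta(z)L(z,\operatorname{Ad}\pi)/\zeta(2z)$, up to factors at the primes $p\mid Q$ that are each $O(1)$ at $z=1$. The adjoint $L$-function is entire and automorphic \cite{GJ}. It has conductor $Q^{O(1)}$, and it satisfies the Ramanujan bound because it is an Artin $L$-function. By convexity its value at $1$ is $O(Q^\veps)$.
\end{proof}

For $M\mid c$ and $(mn,Q)=1$, put
\[
\Kl(m,n;c):=\sum_{\gamma}e\Bigl(\frac{ma+nd}{cs}\Bigr)\bigl(\varrho(\gamma)^{-1}v_m,v_n\bigr).
\]
The sum runs over the double cosets modulo $\langle T\rangle$ of matrices $\gamma=\stwomat abcd\in\Gamma_0(M)$ with the given entry $c>0$. It is well defined because $\varrho(T)v_n=e(n/s)v_n$.

\begin{lem}\label{l:kloost}
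If $1\le m,n\le X$ and $(mn,Q)=1$, then
\[
\sum_{\substack{c\le X/s\\ M\mid c}}\frac{|\Kl(m,n;c)|}{c}\ll(QX)^\veps\,\frac{X^{1/2}}{Ms}.
\]
\end{lem}

\begin{proof}
We begin with a bound over $\FF_p$, for $p\mid s$. The space of $\sigma_p$ has an orthonormal basis of $T$-eigenvectors with distinct eigenvalues, and the Borel subgroup permutes it up to scalars. By the explicit model in \cite{PS}, each entry of the Weyl element in this basis has absolute value
\[
\frac1p\,\Bigl|\sum_{t\in\FF_{p^2},\ \Nm t=u}\xi(t)\,e\Bigl(\frac{\Tr t}{p}\Bigr)\Bigr|
\]
for some $u\in\FF_p^\times$ and some character $\xi$ of $\FF_{p^2}^\times$. The sum has absolute value at most $2\sqrt p$, by Weil's bound \cite[\S7]{Del}. By the Bruhat decomposition, all entries of $\sigma_p(\gamma)$ have absolute value at most $2p^{-1/2}$ when $p\nmid c$.

Now write $\Kl(m,n;c)$ as $s^{-2}$ times the sum over all pairs $a,d$ modulo $cs$ with $ad\equiv1\pmod c$. For $p\mid s$, the reduction of $\gamma$ modulo $p$ depends only on $a,d$ modulo the $p$-part of $cs$. So the sum factors over primes, by the Chinese remainder theorem. Let $p^j\parallel c$.
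\begin{itemize}
\item If $p\mid s$, the factor is $p^{-2}$ times a sum of at most $p^{j+2}$ terms of absolute value at most one. It is bounded by $p^j$, and by $2p^{-1/2}$ if $j=0$.
\item If $p\mid M$, the factor is a Kloosterman sum modulo $p^j$ twisted by a character. It is bounded by $p^j$, and by $2p^{1/2}$ if $j=1$, by Weil's bound.
\end{itemize}
Write $c=Mc_0c_1$, where $c_0$ divides a power of $Ms$ and $(c_1,Ms)=1$. The remaining factors form a classical Kloosterman sum modulo $c_1$, which is $\ll(m,c_1)^{1/2}c_1^{1/2+\veps}$. Each prime $p\mid Ms$ with $p\nmid30c_0$ saves a factor $2p^{-1/2}$ over the bound $p^j$. Therefore
\[
\frac{|\Kl(m,n;c)|}{c}\ll(QX)^\veps\left(\frac{\rad(c_0)\,(m,c_1)}{Ms\,c_1}\right)^{1/2}.
\]
The sum over $c_1\le X/(Msc_0)$ is $\ll(QX)^\veps X^{1/2}(Ms)^{-1}(\rad(c_0)/c_0)^{1/2}$. Finally, $\sum_{c_0}(\rad(c_0)/c_0)^{1/2}\le5^{\nu(Q)}$.
\end{proof}

\begin{prop}\label{p:sieve}
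Let $\alpha_n$ be complex numbers supported on $1\le n\le X$ with $(n,Q)=1$. Then
\[
\sum_{\pi\in\cF}\Bigl|\sum_n\alpha_n\lambda_\pi(n)\Bigr|^2\ll(QX)^\veps\Bigl(Q\sum_n|\alpha_n|^2+X^{1/2}\Bigl(\sum_n|\alpha_n|\Bigr)^2\Bigr).
\]
\end{prop}

\begin{proof}
Let $\phi_n(\tau)=e(nx/s)v_n$ if $1\le ny/s\le2$, and $\phi_n(\tau)=0$ otherwise. Put
\[
P_n(\tau)=\sum_{\gamma\in\pm\langle T\rangle\backslash\Gamma_0(M)}(c\tau+d)^{-1}\varrho(\gamma)^{-1}\phi_n(\gamma\tau).
\]
The sum is locally finite, and $P_n$ has compact support modulo $\Gamma_0(M)$. Unfolding gives $\langle F_\pi,P_n\rangle=\lambda_\pi(n)\int_1^2e^{-2\pi t}\,dt/t$. Unfolding again, and substituting $\tau-d/c$ for $\tau$, gives
\[
\langle P_m,P_n\rangle=\delta_{mn}\log2+\sum_{c>0,\ M\mid c}\Kl(m,n;c)\,J_c,\qquad
|J_c|\le\frac1c\iint\frac{dx\,dy}{|\tau|\,y},
\]
where the integral is over the region
\[
1\le\frac{ny}{s}\le2,\qquad1\le\frac{my}{sc^2|\tau|^2}\le2.
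\]
Since $|\tau|\ge y$, the region is empty unless $c\le\sqrt{mn}/s$. For fixed $y$, the value of $|\tau|$ varies by a factor of at most $\sqrt2$, and $|x|\le|\tau|$. Hence $J_c\ll1/c$, and Lemma \ref{l:kloost} gives
\[
\langle P_m,P_n\rangle=\delta_{mn}\log2+O\bigl((QX)^\veps X^{1/2}/(Ms)\bigr).
\]
Now apply Bessel's inequality to $\sum_n\overline{\alpha_n}P_n$ and the orthogonal system $(F_\pi)$, using Lemma \ref{l:expansion} and $Ms\ll Q$.
\end{proof}

\begin{thm}\label{t:exotic}
We have $\cE(N)\ll\rad(N)^{6/7+\veps}$.
\end{thm}

\begin{proof}
Put $Q=\rad(N)$. Since $\cE(Q)$ is finite by \eqref{e:family}, we may assume that $Q$ is large. We use the amplifier of \cite{Duke,MV}. Let $\pi\in\cF$, and let $\ell\nmid Q$ be prime. The determinant $\omega_\ell$ of Frobenius at $\ell$ is independent of $\pi$. If $z$ is the ratio of the eigenvalues of Frobenius, then
\[
u_j:=\omega_\ell^{-j}\lambda_\pi(\ell^{2j})=z^{-j}+z^{-j+1}+\dots+z^j.
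\]
For projective image $A_4$ or $A_5$, the order of $z$ is $1$, $2$, $3$ or $5$, and one checks that $u_6-u_4-u_1=1$. For image $S_4$ the order is at most $4$, and $u_4-u_2-u_1=1$.

Treat the two cases separately, and sum the relevant identity over the primes $\ell\le Q^{1/7}$ that do not divide $Q$. Their number is $P\gg Q^{1/7-\veps}$. We obtain $3P$ coefficients $\alpha_n$ of absolute value one, with $n\le X=Q^{12/7}$, such that $\sum_n\alpha_n\lambda_\pi(n)=P$ for each $\pi$ of the given kind. Proposition \ref{p:sieve} gives
\[
|\cF|\,P^2\ll Q^\veps\bigl(QP+Q^{6/7}P^2\bigr).
\]
The theorem follows from \eqref{e:family}.
\end{proof}

\section{Generating weights and distribution as the level grows}

\subsection{Irreducible congruence representations}

\begin{thm}\label{t:main}
Let $\rho$ be an irreducible congruence representation of level $N$, and let $k\in\frac12\ZZ$ satisfy $\rho(Z)=i^{-2k}$.
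\begin{itemize}
\item[(i)] If $k\notin\{1,5,7,11\}$, then $m_k(\rho)=\Lambda(k)\dim\rho+O(N^{1/2+\veps})$.
\item[(ii)] If $k\in\{1,5,7,11\}$, then
\[
m_k(\rho)=\Lambda(k)\dim\rho+O\bigl(N^{1/2+\veps}+\rad(N)^{6/7+\veps}\bigr).
\]
The last term can be omitted for all but $O(N^\veps)$ of the representations of level $N$.
\end{itemize}
In particular, the errors are $O((\dim\rho)^{1/2+\veps})$ in {\rm(i)} and $O((\dim\rho)^{6/7+\veps})$ in {\rm(ii)}.
\end{thm}

\begin{proof}
By Lemmas \ref{l:table} and \ref{l:char}, we need only bound $c(\rho)$. For $\kappa\neq1$ we have $c(\rho)\le1$, by Proposition \ref{p:half} and the description of $M_0(\rho)$. For $\kappa=1$ the term $c(\rho)$ affects only the weights $1,5,7,11$. This proves (i).

Let $\kappa=1$, so that $\rho$ factors through $\SL_2(\ZZ/N\ZZ)$. Choose an irreducible representation $\sigma$ of $\GL_2(\ZZ/N\ZZ)$ that contains $\rho$. Constant terms lie in $V^T$, so \eqref{e:count} gives
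\[
\dim M_1(\rho)\le\dim V^T+|\Pi(\sigma)|.
\]
If $\pi$ and $\pi\otimes\xi$ both lie in $\Pi(\sigma)$, then $\xi^2=1$ and $\xi$ is unramified outside $N$. So $\Pi(\sigma)$ has at most $2^{\nu(N)+1}\cE(N)$ exotic members. With Lemma \ref{l:char} and Proposition \ref{p:dihedral}, this gives
\begin{equation}\label{e:M1}
\dim M_1(\rho)\ll N^{1/2+\veps}+\rad(N)^\veps\,\cE(N).
\end{equation}
The estimate in (ii) now follows from Theorem \ref{t:exotic}.

The last term is needed only if $\Pi(\sigma)$ has an exotic member. By Lemma \ref{l:list}, $\rho^*$ then occurs in the restriction to $\prod_{p\mid N}\SL_2(\ZZ_p)$ of one of $O(N^\veps)$ representations $\bigotimes_{p\mid N}\pi_p^\circ$. Let $K(p^r)\subseteq K_p$ be the principal congruence subgroup. Conjugate it by a diagonal matrix so that it contains $T$, and decompose its fixed vectors under $\diag(\ZZ_p^\times,1)$. There are at most $p^r$ eigenspaces. Each lies in the space of vectors of level $\Gamma_1(p^{2r})$ in a twist of $\pi_p^\circ$, which has dimension at most $2r+1$ by \cite{Cas1}. Thus the fixed space of $K(p^r)$ has dimension at most $(2r+1)p^r$.

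The central character of $\pi_p^\circ$ is tame for $p\geq7$ and has bounded conductor otherwise. So a vector fixed by $K(p^r)\cap\SL_2(\ZZ_p)$, with $r\geq1$, is fixed by $K(p^r)$ if $p\geq7$, and by $K(p^{r+O(1)})$ otherwise. Hence the $\Gamma(N)$-fixed vectors of each tensor product form a space of dimension $O(N^{1+\veps})$. By Lemma \ref{l:char}, this space has only $O(N^\veps)$ irreducible constituents of level $N$.

The final assertion holds because $N\ll(\dim\rho)^{1+\veps}$.
\end{proof}

Let $\theta$ be the infimum of the numbers $a\geq0$ such that $\cE(Q)=O_a(Q^a)$ for squarefree $Q$. Theorem \ref{t:exotic} says that $\theta\le6/7$.

\begin{prop}\label{p:sharp}
In Theorem \ref{t:main}, the infimum of the admissible exponents of $\dim\rho$ is $1/2$ in case {\rm(i)} and $\max(1/2,\theta)$ in case {\rm(ii)}.
\end{prop}

\begin{proof}
The upper bounds follow from the theorem and \eqref{e:M1}. Let $p\equiv3\pmod4$ be a prime greater than $3$, and let $D=(\ZZ/p\ZZ,-x^2/p)$. The even part $\rho$ of $\rho_D$ is irreducible of dimension $(p+1)/2$, and it carries the odd weights. For odd $k$, equations \eqref{e:RR} and \eqref{e:traces} and Proposition \ref{p:TrL} give
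\[
\chi_k=\frac{k-1}{12}\dim\rho+\frac{h(-p)}2+O(1).
\]
We have $m_3=\chi_3$ and $m_1\geq\chi_1$. Siegel's bound $h(-p)\gg p^{1/2-\veps}$ shows that neither exponent can be less than $1/2$.

Now take the family $\cF$ of \eqref{e:family}. Its members have the same ramified components, and they have nonzero vectors fixed by the principal congruence subgroup of level $Ms$. So $\cF\subseteq\Pi(\sigma)$ for some irreducible representation $\sigma$ of $\GL_2(\ZZ/Ms\ZZ)$. Irreducible representations of $\GL_2(\FF_p)$ have dimension at most $p+1$, so $\dim\sigma\ll Q^{1+\veps}$. On $\SL_2(\ZZ)$ the representation $\sigma$ has $O(Q^\veps)$ constituents. By \eqref{e:count}, one of them satisfies $m_1\gg Q^{-\veps}\cE(Q)$. Since $\Lambda(1)=0$, the exponent in (ii) cannot be less than $\theta$.
\end{proof}

\subsection{Weil representations}

\begin{thm}\label{t:weil}
Let $D$ be any finite quadratic module, of level $N$, and let $2k\equiv\sig(D)\pmod2$. Then
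\[
\frac{m_k(\rho_D)}{|D|}=\frac{\Lambda(k)}2+
\begin{cases}
O(N^{-1/2+\veps})&\text{if }k\notin\{1,5,7,11\},\\
O(N^{-1/2+\veps}\rad(N)^{5/14})&\text{if }k\in\{1,5,7,11\}.
\end{cases}
\]
In particular, the error is always $O(N^{-1/7+\veps})$.
\end{thm}

\begin{proof}
The exponent of the group $D$ is $N$ or $N/2$, so $|D[a]|\le2(a,N)|D|/N$. Thus $d_k=|D|/2+O(|D|/N)$, and $|G(a)|\ll|D|\,((a,N)/N)^{1/2}$. Let $n\mid N$. The irreducible constituents of level $n$ lie in the fixed space of $T^n$, whose dimension is
\[
\frac nN\sum_{a=1}^{N/n}G(na)\ll|D|\Bigl(\frac nN\Bigr)^{3/2}\sum_{a=1}^{N/n}(a,N/n)^{1/2}\ll|D|\Bigl(\frac nN\Bigr)^{1/2}N^\veps.
\]
By Theorem \ref{t:main} and Lemma \ref{l:char}, a constituent $\rho$ of $(\rho_D)_k$ of level $n$ contributes an error $O(n^{-1/2+\veps}\dim\rho)$. In the four exceptional weights this is multiplied by $\rad(N)^{5/14}$, because $\rad(n)^{6/7}\le n^{1/2}\rad(N)^{5/14}$. Summing over the constituents of level $n$, and then over $n\mid N$, proves the theorem.
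\end{proof}

\begin{cor}\label{c:limit}
Let the level of $D$ tend to infinity, with the parity of $\sig(D)$ fixed. Then $48\,m_k(\rho_D)/|D|$ tends to the following values.
\begin{center}
\upshape
\begin{tabular}{l|cccccccccccc}
Weight $k$ & $\frac12$ & $\frac32$ & $\frac52$ & $\frac72$ & $\frac92$ & $\frac{11}2$ & $\frac{13}2$ & $\frac{15}2$ & $\frac{17}2$ & $\frac{19}2$ & $\frac{21}2$ & $\frac{23}2$\\
Odd signature & 0&1&3&5&7&8&8&7&5&3&1&0\\ \hline
Weight $k$ & 0&1&2&3&4&5&6&7&8&9&10&11\\
Even signature & 0&0&2&4&6&8&8&8&6&4&2&0
\end{tabular}
\end{center}
\end{cor}

The level tends to infinity whenever $|D|\to\infty$ and the number of generators of $D$ is bounded. For $D=A_{2p^r}$ we recover \cite[Corollary 4.9]{CFK}. Without a bound on the number of generators there are further limits. To describe them, put $\mathbf m(\rho):=(m_k(\rho)/\dim\rho)_k$.

\begin{thm}\label{t:alllimits}
The limits of the convergent sequences $\mathbf m(\rho_{D_j})$ with $|D_j|\to\infty$ are precisely the two distributions of Corollary \ref{c:limit} and the distributions
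\[
\mathbf m\bigl(\rho_{D_0}\otimes\CC[\SL_2(\ZZ/n\ZZ)]\bigr),
\]
where $n\geq2$ and $D_0$ is a finite quadratic module, possibly zero.
\end{thm}

\begin{proof}
If the levels are unbounded, apply Corollary \ref{c:limit} to a subsequence. Otherwise we may assume that the level is constant. There are then finitely many possible indecomposable summands $B_i$, since each is generated by at most two elements. Their Weil representations factor through one finite group $\mathcal G$. Write $D_j=\bigoplus_iB_i^{\oplus a_{ij}}$ and $t_i=\Tr\rho_{B_i}/|B_i|$, so that the normalized character of $\rho_{D_j}$ is $\prod_it_i^{a_{ij}}$.

After passing to a subsequence, each $a_{ij}$ is either independent of $j$, or else it is positive, constant modulo $|\mathcal G|$, and tends to infinity. Let $n\geq2$ be the least common multiple of the exponents of the groups $B_i$ of the second kind. Let $g\in\Mp_2(\ZZ)$. If $g\not\equiv1\pmod n$, then $g$ acts nontrivially on $B_i^2$ for some $B_i$ of the second kind. Then $|t_i(g)|<1$ by Lemma \ref{l:howe}, and the product tends to zero.

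If $g\equiv1\pmod n$, the same lemma gives $|t_i(g)|\in\{0,1\}$ for all $B_i$ of the second kind. When $|t_i(g)|=1$, the operator $\rho_{B_i}(g)$ is scalar and $t_i(g)^{|\mathcal G|}=1$. So the product is independent of $j$. The normalized characters therefore converge to that of $\rho_{D_1}\otimes\CC[\SL_2(\ZZ/n\ZZ)]$. On the representations of a fixed finite quotient, $\mathbf m$ is a linear function of the normalized character. Hence the limit has the stated form.

Conversely, let $H=((\ZZ/n\ZZ)^2,xy/n)$, whose Weil representation factors through $\SL_2(\ZZ/n\ZZ)$. The same argument shows that $D_j=D_0\oplus H^{\oplus j}$ has the limit attached to $D_0$ and $n$. The two distributions of Corollary \ref{c:limit} arise from cyclic modules of even and of odd order.
\end{proof}

For $D_0=0$, the limit gives weight $0$ the mass $1/|\SL_2(\ZZ/n\ZZ)|$. So infinitely many distinct distributions occur.

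\begin{rmk}
It is expected that $\theta=0$. By Proposition \ref{p:sharp}, the error term $O((\dim\rho)^{1/2+\veps})$ holds in all weights and for all irreducible congruence representations if and only if $\theta\le1/2$. That inequality would imply the conjectured bound $O(p^{1/2+\veps})$ for the dimension of the space of weight one cusp forms of prime level $p$ and quadratic character (see \cite{Duke}). We are not able to prove it.
\end{rmk}

\begin{thebibliography}{LWZ}

\bibitem[Alb]{Alb} B. Alberts, \emph{Inertial multiplicity bounds for two dimensional projective representations and bounds for the number of $\PSL_2(\FF_q)$ and $\mathrm{PGL}_2(\FF_q)$ number fields}, arXiv:2609.10245.

\bibitem[Ban]{Ban} P. Bantay, \emph{The dimension of vector-valued modular forms of integer weight}, arXiv:1104.1278.

\bibitem[BEF]{BEF} J. H. Bruinier, S. Ehlen and E. Freitag, \emph{Lattices with many Borcherds products}, Math. Comp. 85 (2016); arXiv:1408.4148.

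\bibitem[CF]{CF} L. Candelori and C. Franc, \emph{Vector valued modular forms and the modular orbifold of elliptic curves}, Int. J. Number Theory 13 (2017); arXiv:1506.09192.

\bibitem[CFK]{CFK} L. Candelori, C. Franc and G. S. Kopp, \emph{Generating weights for the Weil representation attached to an even order cyclic quadratic module}, arXiv:1606.07844.

\bibitem[Cas1]{Cas1} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).

\bibitem[Cas2]{Cas2} W. Casselman, \emph{The restriction of a representation of $\GL_2(k)$ to $\GL_2(\mathfrak o)$}, Math. Ann. 206 (1973).

\bibitem[Del]{Del} P. Deligne, \emph{Applications de la formule des traces aux sommes trigonom\'etriques}, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[DS]{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[Duk]{Duke} W. Duke, \emph{The dimension of the space of cusp forms of weight one}, Int. Math. Res. Not. (1995), no. 2.

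\bibitem[DW]{DW} D. L. DeGeorge and N. R. Wallach, \emph{Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$}, Ann. of Math. 107 (1978).

\bibitem[EZ]{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem[How]{Howe} R. Howe, \emph{On the character of Weil's representation}, Trans. Amer. Math. Soc. 177 (1973).

\bibitem[HPY]{HPY} Y. Hu, I. Petrow and M. P. Young, \emph{A generalized $\mathrm{PGL}(2)$ Petersson/Bruggeman--Kuznetsov formula for analytic applications}, arXiv:2411.05672.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[LWZ]{LWZ} J. Li, H. Wang and B. Zhang, \emph{Free modules of vector-valued modular forms and applications to Jacobi forms}, arXiv:2610.39270.

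\bibitem[MS]{MS} M. K.-H. M\"uller and N. R. Scheithauer, \emph{The invariants of the Weil representation of $\SL_2(\ZZ)$}, arXiv:2208.01921.

\bibitem[MV]{MV} P. Michel and A. Venkatesh, \emph{On the dimension of the space of cusp forms associated to $2$-dimensional complex Galois representations}, Int. Math. Res. Not. (2002).

\bibitem[PS]{PS} I. Piatetski-Shapiro, \emph{Complex representations of $\GL(2,K)$ for finite fields $K$}, Contemp. Math. 16, Amer. Math. Soc., 1983.

\bibitem[Sk1]{Sk1} N.-P. Skoruppa, \emph{\"Uber den Zusammenhang zwischen Jacobiformen und Modulformen halbganzen Gewichts}, Bonner Math. Schriften 159, 1985.

\bibitem[Sk2]{Sk2} N.-P. Skoruppa, \emph{Jacobi forms of critical weight and Weil representations}, in Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008.

\bibitem[SS]{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, in Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977.

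\bibitem[Wei]{Wei} J. Weinstein, \emph{Hilbert modular forms with prescribed ramification}, Int. Math. Res. Not. (2009); arXiv:0801.4416.

\bibitem[Woh]{Woh} K. Wohlfahrt, \emph{An extension of F. Klein's level concept}, Illinois J. Math. 8 (1964).

\end{thebibliography}

\end{document}
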